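\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sect}{sect}
\DeclareMathOperator{\diam}{diam}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A short proof of Hamilton's injectivity radius estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Singularities of the Ricci flow are studied by magnifying a solution where its
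curvature is large and extracting a limit. Hamilton's compactness theorem
\cite{H3} supplies the limit once one has a curvature bound and a lower bound
for the injectivity radii at the origins. For magnifications of a finite-time
singularity on a closed manifold, the second bound follows from Perelman's no
local collapsing theorem \cite{P}. But Perelman's constant depends on the
initial metric, so it does not control a sequence of unrelated solutions. Such
a sequence may well collapse. (See \cite{Gl} for the limits that then occur.)

In \S 25 of \cite{H2}, Hamilton asserted that a sequence of complete solutions
with uniformly bounded geometry cannot collapse if its curvature operators
become nonnegative in the limit, its diameters tend to infinity, and its
curvature operators at the origins are uniformly positive. He applied this in
his work on positive isotropic curvature \cite{H4}. The model is the estimate
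of Gromoll and Meyer \cite{GM}: a complete noncompact manifold with
$0<\sect\leq1$ has injectivity radius at least $\pi$. (See also Theorem 4.2.1
of \cite{CZ}.) Chow, Knopf, and Lu \cite{CKL} pointed out a gap in Hamilton's
argument and gave a complete proof, the only one of which we are aware. Like
Hamilton, they build substitutes for the sublevel sets of a Busemann function,
and their main task is to show that these sets are eventually bounded.

The aim of this note is to give a much shorter proof, which also yields the
constant $\pi$ in place of the constant $1$ of \cite{CKL}. It takes no limits
of metrics and passes to no subsequences. The differences are as follows.

\begin{itemize}
\item In \S\S 3, 5, and 6 of \cite{CKL}, the Busemann-type sets are bounded by
means of ray-like directions, a net of such directions that survives passage to
subsequences, and Toponogov's theorem. We need none of these. Rather than
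confine a short loop, we let it escape: it can be moved any prescribed distance
from the origin without approaching any very distant point. Doing so at
finitely many scales produces too many pairwise non-acute directions at the
origin.

\item In \S 7 of \cite{CKL}, one takes a shortest loop and argues separately
according to whether it is smooth at its base. We use a single move, which is
to replace the base of a loop by its midpoint.

\item In \S 4 of \cite{CKL}, positive curvature on large balls comes from
convergence in geodesic tubes and the strong maximum principle for systems. We
get it by comparison with one explicit function.
\end{itemize}

Several ingredients are borrowed. The plan of spreading positive curvature and
then using second variation along long geodesics is Hamilton's, and Proposition
\ref{positive} is essentially Lemma 25.2 of \cite{H2}. Our proof of it is the
usual Hopf barrier argument, combined with Calabi's trick \cite{Ca}. The
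computation in Lemma \ref{nominimum} goes back to \cite{GM}; it is applied both
to loops and to radial geodesics in \S 7 of \cite{CKL}. Exchanging the base of
a loop for its midpoint is a device of Klingenberg \cite{K}, and counting
directions at widely separated scales is one of Gromov \cite{Gr}. What we
believe to be new is Lemma \ref{escape} and its use in place of the boundedness
property of \cite{CKL}.

\section{The injectivity radius estimate}

Fix $n\geq2$ and $\alpha<0<\omega\leq\infty$. Let
$\{\M_i^n,g_i(t),O_i:i\in\mathbb{N}\}$ be a sequence of complete connected
solutions of the Ricci flow $\partial_tg_i=-2\Rc(g_i)$, defined for
$t\in(\alpha,\omega)$, with origins $O_i\in\M_i$. Let $\lambda_i(x,t)$ be the
least eigenvalue of the curvature operator $\Rm(g_i)$ at $(x,t)$. We normalize
$\Rm$ to be the identity on the unit sphere, so that $\sect\geq\lambda_i$.

\begin{definition}
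\label{sequence}This is a \textbf{sequence with almost nonnegative curvature
operators} if for each $k\geq0$ there is a constant $C_k$, independent of $i$,
with $|\nabla^k\Rm(g_i)|\leq C_k$ on $\M_i\times(\alpha,\omega)$, and if:
\begin{enumerate}
\item \label{almost}$\lambda_i\geq-\delta_i$ on $\M_i\times(\alpha,\omega)$,
where $0<\delta_i\leq1$ and $\delta_i\rightarrow0$;

\item \label{diameter}$\diam(\M_i,g_i(0))\rightarrow\infty$;

\item \label{bump}$\lambda_i(O_i,0)\geq\varepsilon$ for some $\varepsilon>0$
independent of $i$.
\end{enumerate}
\end{definition}

The following statement contains Theorem 2.3 of \cite{CKL}. (The frames that
mark the solutions there play no role here.)

\begin{theorem}
\label{main}If a sequence with almost nonnegative curvature operators satisfies
$\sect(g_i(0))\leq1$ on $\M_i$ for every $i$, then
\[
\inj_{g_i(0)}(O_i)\geq\pi
\]
for all sufficiently large $i$.
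\end{theorem}

The proof has three steps, one in each of the remaining sections:

\begin{description}
\item[(a)] on each ball of fixed radius about the origin, the curvature is
eventually bounded below by a positive constant;

\item[(b)] consequently, a short loop at the origin yields, at any given scale,
a point whose direction makes no acute angle with the direction of any much
more distant point;

\item[(c)] this cannot happen at more than $3^n$ well-separated scales.
\end{description}

\begin{notation}
From now on we fix a sequence as in Theorem \ref{main}, and we usually omit the
index from $\M_i$, $g_i$, $O_i$, $\lambda_i$, and $\delta_i$. Distance $d$,
geodesics, $\sect$, and $\inj$ refer to $g(0)$ unless another time is
indicated. We write $\bar{B}(L)=\{x\in\M:d(O,x)\leq L\}$. ``For large $i$''
means for all $i$ beyond an index that may depend on the radii already chosen.
\end{notation}

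\section{Spreading positive curvature}

We recall the evolution of the curvature operator from \cite{H1}. After the
tangent bundles $(T\M,g(t))$ are identified with a fixed Euclidean bundle by
Uhlenbeck's trick, one has
\begin{equation}
(\partial_t-\Delta)\Rm=Q(\Rm).\label{evolution}
\end{equation}
Here $Q(S)$ is a fixed positive multiple of $S^2+S^{\#}$. It is quadratic in
$S$, and $Q(S)\geq0$ whenever $S\geq0$. Since $\Rm+\delta I\geq0$, there is a
constant $C=C(n,C_0,C_1,C_2)>0$ such that
\begin{equation}
Q(\Rm)\geq Q(\Rm+\delta I)-C\delta I\geq-C\delta I.\label{reaction}
\end{equation}
By (\ref{evolution}), we may take $C$ to bound $\partial_t\Rm$, $\nabla\Rm$,
and $\Rc$ in operator norm as well.

\begin{proposition}
\label{positive}For each $L>0$ there is $\eta(L)>0$, independent of $i$, such
that $\sect\geq\eta(L)$ on $\bar{B}(L)$ for large $i$.
\end{proposition}

\begin{proof}
Put $\tau=\min\{\varepsilon/(4C),|\alpha|/2\}$ and $r(x,t)=d_{g(t)}(O,x)$. We
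work on $\M\times[-\tau,0]$. Condition \ref{bump} and the bounds on
$\partial_t\Rm$ and $\nabla\Rm$ give $\lambda\geq\varepsilon/2$ wherever
$r\leq\tau$. Define constants, independent of $i$, by
\[
A=(n-1)\coth\frac{\tau}{2}+C(L+1),\qquad\mu=A+\frac{L+1}{\tau},\qquad
a=\frac{\varepsilon}{2}e^{-\mu(L+1)},
\]
and continuous functions by
\[
h=(L+1)\Bigl(1+\frac{t}{\tau}\Bigr)-r,\qquad
F=\lambda+\delta+2C\delta(t+\tau)-a\bigl(e^{\mu h}-1\bigr).
\]
We claim that $F\geq0$. On $\bar{B}(L)\times\{0\}$, where $h\geq1$, the claim
gives $\lambda\geq a(e^{\mu}-1)-(1+2C\tau)\delta$. Since
$\delta_i\rightarrow0$, the proposition then holds with
$\eta(L)=a(e^{\mu}-1)/2$.

We have $F\geq0$ where $h\leq0$, by condition \ref{almost}, and also where
$r\leq\tau$, by the choice of $a$. The set $\{h\geq0\}$ is compact, since the
metrics $g(t)$ are complete and uniformly equivalent. So if the claim fails,
$F$ attains a negative minimum at a point $(x_0,t_0)$ with $t_0>-\tau$ and
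$\tau<r(x_0,t_0)<L+1$. Near this point we construct smooth functions
$u\geq\lambda$ and $\rho\geq r$, with equality at the point itself.

Let $\varphi$ be a unit eigenvector of $\Rm(x_0,t_0)$ with eigenvalue
$\lambda(x_0,t_0)$. Extend it by parallel translation along the
$g(t_0)$-geodesics from $x_0$, keep it constant in time, and put
$u=\langle\Rm\varphi,\varphi\rangle$. By (\ref{evolution}) and
(\ref{reaction}),
\[
(\partial_t-\Delta)u\geq-C\delta\quad\text{at }(x_0,t_0).
\]
Next let $\gamma$ be a minimal unit-speed $g(t_0)$-geodesic from $O$ to $x_0$,
and let $q=\gamma(\tau/2)$. Then $x_0$ is not in the $g(t_0)$-cut locus of $q$.
Let $\rho(x,t)$ be the $g(t)$-length of the path that follows $\gamma$ from $O$
to $q$ and then the minimal $g(t_0)$-geodesic from $q$ to $x$. Thus
$\rho(\cdot,t_0)=\tau/2+d_{g(t_0)}(q,\cdot)$. Since $\sect(g(t_0))\geq-1$,
Laplacian comparison gives $\Delta\rho\leq(n-1)\coth(\tau/2)$ at $(x_0,t_0)$.
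At that point we also have
$-\partial_t\rho=\int_\gamma\Rc(\dot\gamma,\dot\gamma)\leq C(L+1)$. Hence
\[
|\nabla\rho|=1\quad\text{and}\quad(\Delta-\partial_t)\rho\leq A
\quad\text{at }(x_0,t_0).
\]

Replacing $\lambda$ by $u$ and $r$ by $\rho$ in the definition of $F$ gives a
smooth function $\tilde{F}\geq F$ that agrees with $F$ at $(x_0,t_0)$. So
$\tilde{F}$ has a local minimum there among times $t\leq t_0$, and at that
point
\[
0\geq(\partial_t-\Delta)\tilde{F}\geq-C\delta+2C\delta
-a\mu e^{\mu h}\Bigl(\frac{L+1}{\tau}+A-\mu\Bigr)=C\delta>0.
\]
This contradiction proves the claim.
\end{proof}

\section{Moving away from distant points\label{moving}}

The Ricci flow is not needed again. Our first lemma says that the distance from
a sufficiently remote point has no interior minimum along a geodesic near the
origin. For $L>0$, put
\[
L^{\ast}=L+1+\frac{2}{\eta(L+1)}.
\]
This radius does not depend on $i$.

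\begin{lemma}
\label{nominimum}Given $L>0$, the following holds for large $i$. If
$c:[0,\ell]\rightarrow\bar{B}(L)$ is a unit-speed geodesic, not necessarily
minimal, and $d(O,p)\geq L^{\ast}$, then
\[
d(p,c(s))>\min\{d(p,c(0)),\,d(p,c(\ell))\}\qquad\text{for }0<s<\ell.
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(L+1)$ and $T=2/\eta$. By Proposition \ref{positive}, for large
$i$ we have $\sect\geq\eta$ on $\bar{B}(L+1)$ and $\sect\geq0$ on
$\bar{B}(L^{\ast})$.

If the conclusion fails, $d(p,c(\cdot))$ attains its minimum at some
$s_0\in(0,\ell)$. Let $\gamma:[0,b]\rightarrow\M$ be a minimal unit-speed
geodesic from $c(s_0)$ to $p$. Then $b\geq1+T$, and
$\dot\gamma(0)\perp\dot{c}(s_0)$ by the first variation formula. Let $X$ be the
parallel field along $\gamma$ with $X(0)=\dot{c}(s_0)$. Let $f$ equal $1$ on
$[0,1]$, decrease linearly to $0$ on $[1,1+T]$, and vanish afterwards. For
small $|\sigma|$, the path $v\mapsto\exp_{\gamma(v)}(\sigma f(v)X(v))$ joins
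$c(s_0+\sigma)$ to $p$, so it is no shorter than $\gamma$. Because
$\gamma([0,1])\subseteq\bar{B}(L+1)$ and
$\gamma([0,1+T])\subseteq\bar{B}(L^{\ast})$, the second variation formula gives
\[
0\leq\int_0^{1+T}\bigl((f')^2-f^2\sect(\dot\gamma\wedge X)\bigr)\,dv
\leq\frac{1}{T}-\eta=-\frac{\eta}{2},
\]
which is absurd.
\end{proof}

We shall use two textbook facts about a complete manifold (see Chapter III,
\S 4 of \cite{Sa}). First, $\inj:\M\rightarrow(0,\infty]$ is continuous. The
second is Klingenberg's lemma: if $\sect\leq1$ and $\ell=\inj(x)<\pi$, then
there is a unit-speed geodesic $c:[0,2\ell]\rightarrow\M$ with
$c(0)=c(2\ell)=x$. The midpoint $m=c(\ell)$ of this loop satisfies
\begin{equation}
\inj(m)\leq\inj(x),\label{midpoint}
\end{equation}
because $\exp_m$ sends both of the vectors $\pm\ell\dot{c}(\ell)$ to $x$.

\begin{lemma}
\label{escape}Given $R>0$, the following holds for large $i$. If
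$\inj(O)<\pi$, there is a point $x$ with $d(O,x)\geq R$ such that every minimal
geodesic from $O$ to $x$ makes an angle of at least $\pi/2$ at $O$ with every
minimal geodesic from $O$ of length at least $(R+\pi)^{\ast}$.
\end{lemma}

\begin{proof}
Put $L=R+\pi$ and $P=\{p\in\M:d(O,p)\geq L^{\ast}\}$. For large $i$, Lemma
\ref{nominimum} applies to $L$, and condition \ref{diameter} provides a point
$p_0\in P$. The set
\[
K=\bigl\{y\in\bar{B}(L):\inj(y)\leq\inj(O),\ \
d(p,y)\geq d(p,O)\text{ for all }p\in P\bigr\}
\]
is compact and contains $O$. Let $x$ be a point of $K$ farthest from $p_0$.

Suppose that $d(O,x)<R$. Since $\inj(x)<\pi$, Klingenberg's lemma gives a
geodesic loop at $x$ of length less than $2\pi$, which therefore lies in
$\bar{B}(L)$. Both ends of the loop are at $x$, so by Lemma \ref{nominimum} its
midpoint $m$ satisfies
\[
d(p,m)>d(p,x)\qquad\text{for all }p\in P.
\]
Together with (\ref{midpoint}), this shows that $m$ belongs to $K$ and is
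farther from $p_0$ than $x$ is, a contradiction. Hence $d(O,x)\geq R$.

Now let $c$ be a minimal unit-speed geodesic from $O$ to $x$, and let $p\in P$.
Since $c$ lies in $\bar{B}(L)$ and $d(p,x)\geq d(p,O)$, Lemma \ref{nominimum}
gives $d(p,c(s))\geq d(p,O)$ for all $s$. If $c$ made an acute angle at $O$
with a minimal geodesic from $O$ to $p$, the first variation formula would give
$d(p,c(s))<d(p,O)$ for small $s>0$. So the angle is at least $\pi/2$.
\end{proof}

\section{Proof of the estimate\label{conclusion}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=3^n+1$, and define increasing radii, independent of $i$, by
\[
R_1=1,\qquad R_{j+1}=(R_j+\pi)^{\ast}.
\]
Take $i$ large enough that Lemma \ref{escape} applies to each of
$R_1,\dots,R_N$, and suppose that $\inj(O)<\pi$. Let $x_1,\dots,x_N$ be the
resulting points, and let $V_j\in T_O\M$ be the initial unit vector of a
minimal geodesic from $O$ to $x_j$. If $j<k$, then
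\[
d(O,x_k)\geq R_k\geq(R_j+\pi)^{\ast},
\]
so $\langle V_j,V_k\rangle\leq0$ by the choice of $x_j$. The $N$ balls of
radius $1/2$ about the $V_j$ in $T_O\M$ are therefore disjoint, and they lie in
a ball of radius $3/2$. Comparing volumes gives $N\leq3^n$, a contradiction.
\end{proof}

\begin{remark}
The proof is effective. It asks that $i$ be large only finitely many times,
each time to make $\delta_i$ smaller, or the diameter larger, than an explicit
quantity depending only on $n$, $\alpha$, $\varepsilon$, $C_0$, $C_1$, and
$C_2$.
\end{remark}

\begin{remark}
Sections \ref{moving} and \ref{conclusion} use only completeness, the bound
$\sect\leq1$, condition \ref{diameter}, and the conclusion of Proposition
\ref{positive}. All of these hold for the constant sequence formed by a
complete noncompact manifold with $0<\sect\leq1$ and any origin. So the
argument also reproves the Gromoll--Meyer estimate.
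\end{remark}

\end{document}
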